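\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\ord}{ord}
\def\A{{\cal A}}\def\CC{{\cal C}}\def\LL{{\cal L}}\def\PP{{\cal P}}\def\Y{{\cal Y}}
\def\F{{\mathbb F}}\def\lg{\langle}\def\rg{\rangle}
\def\proof{\noindent{\bf Proof.}\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Recognition of Cayley graphs over abelian groups and\\
generalized wreath product of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether a graph, given without any of its automorphisms, is a Cayley graph over an abelian group~$G$. Using generalized wreath products of permutation groups, we solve it in polynomial time when $G$ has a cyclic Hall subgroup of bounded index. It follows that for all $n$ in a set of density~$1$, abelian Cayley graphs on $n$ vertices can be recognized, and tested for isomorphism against arbitrary graphs, in polynomial time. We also solve the problem for $G=C_p\times C_p$, uniformly in the prime~$p$. This gives polynomial-time recognition and isomorphism testing for all vertex-transitive graphs of order~$p^2$.
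\end{abstract}

\section{Introduction}

A graph is isomorphic to a Cayley graph over a group $G$ exactly when its automorphism group has a regular subgroup isomorphic to~$G$. This criterion does not give an efficient test: one has to find the automorphism group, for which the known general algorithms are quasipolynomial~\cite{Ba}, and then a regular subgroup in it. Nedela and Ponomarenko~\cite{NP} posed two problems in this connection. The first asks for all inequivalent Cayley representations of a given graph over~$G$. The second asks for an isomorphism test between a Cayley graph over $G$ and an arbitrary graph.

Polynomial-time solutions are known for cyclic groups \cite{EP03} (see also~\cite{Mu} for two graphs given as circulants), for the groups $C_2\times C_2\times C_p$~\cite{NP}, and for the groups $C_p\times C_{p^k}$ with $p\in\{2,3\}$~\cite{Ry}. Each of them rests on a description of all S-rings over the group in question. We know of no other published results of this kind for abelian groups, and the recognition of abelian Cayley graphs was recently recorded as open in~\cite{FB}.\medskip

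Our aim is to solve both problems for classes of groups over which the S-rings have not been classified. Below, a {\it graph} is a finite set with a coloring of its ordered pairs, so ordinary and directed graphs are included.

\begin{theorem}\label{main}
Let $G$ be an abelian group of order $n$ having a cyclic Hall subgroup of index~$c$, and let $\Gamma$ be a graph on $n$ vertices. Then all Cayley graphs over $G$ isomorphic to $\Gamma$, each with an isomorphism, can be listed in time
$$
n^{O(1)}\,2^{O(c^4\Omega(n))}.
$$
If the list is not empty, then $\aut(\Gamma)$ can be found within the same time.
\end{theorem}

Since $\Omega(n)\le\log_2n$, the time is polynomial for each fixed~$c$. The cases $c=1$ and $c=4$ contain the results of \cite{EP03} and~\cite{NP}. The bound is good enough to let $c$ grow with~$n$.

\begin{corollary}\label{almost}
There are a set $\cal N$ of positive integers of natural density~$1$ and a polynomial-time algorithm with the following property. Given a graph whose order is in $\cal N$, it decides whether this is a Cayley graph over an abelian group, and if so, finds its automorphism group and a canonical form.
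\end{corollary}

The proof is built on an idea of Evdokimov and Ponomarenko~\cite{EP12}. They attach to each {\it singular} section of a circulant S-ring a generalized wreath product of permutation groups. It consists of automorphisms, induces the full symmetric group on the section, and is trivial outside one coset. The symmetric group can then be traded for a smaller group; they call this resolving the singularity. In~\cite{EP12} singular sections are located by the structure theory of circulant S-rings. We show in Theorem~\ref{dich} that one cyclic Sylow subgroup is enough, whatever the rest of the group may be. The proof uses only Schur's multiplier theorems and duality.

On a section that is not singular we have to recover the group law from the graph. This is done by solving the linear equations
\begin{equation}\label{dc}
[[f,A],B]=0
\end{equation}
over $\F_p$, where $A$ and $B$ are adjacency matrices and $f$ is an unknown diagonal matrix. Every homomorphism to $\F_p$ is a solution, and the work lies in showing that there are few others.

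The same equations handle the smallest case with a large non-cyclic Sylow subgroup. Here every partition of the $p+1$ subgroups of order $p$ defines an S-ring, and one has to find an affine plane hidden in a strongly regular graph.

\begin{theorem}\label{square}
Given a graph $\Gamma$ on $p^2$ vertices, $p$ a prime, all Cayley graphs over $C_p\times C_p$ isomorphic to $\Gamma$, each with an isomorphism, can be listed in time~$p^{O(1)}$.
\end{theorem}

A transitive group of degree $p^2$ has a regular subgroup (see~\cite{Ma}), and a group of order $p^2$ is abelian. So Theorems~\ref{main} and~\ref{square} imply the following statement.

\begin{corollary}
Vertex-transitive graphs of order $p^2$ can be recognized, and tested for isomorphism against arbitrary graphs, in polynomial time.
\end{corollary}

We do not solve the two problems for all abelian groups, or even for all groups of rank~$2$. In particular, the groups of~\cite{Ry} with unbounded $k$ are not covered.

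Several other ideas are borrowed. For a Sylow subgroup of prime order, the argument of Lemma~\ref{one} is close to one in~\cite{EKP}. Reduction to a subgroup that controls the regular subgroups is the strategy of \cite{EP03,MP}. Polynomial functions modulo $p$ were brought into the subject by Wielandt~\cite{W69}, and filtrations by pointwise products are used in the cryptanalysis of Reed--Solomon codes~\cite{CG}. For the standard algorithms on permutation groups we refer to~\cite{Se}.\medskip

{\bf Notation.}

The number of prime factors of $n$, counted with multiplicity, is $\Omega(n)$.

The cyclic group of order $m$ is $C_m$, and the field of order $q$ is $\F_q$.

A subset of a group is identified with the sum of its elements in the group ring.

For $X\subset G$ we put $X^{(m)}=\{x^m:\ x\in X\}$ and $\rad(X)=\{g\in G:\ gX=X\}$.

For matrices $A$ and $B$ we put $[A,B]=AB-BA$.

\section{Schemes and S-rings}

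\subsection{S-rings.}
We use the terminology of \cite[Sections~2, 3]{EP12}. Let $\A$ be an S-ring over an abelian group~$G$. Unions of basic sets are {\it $\A$-sets}, and subgroups that are $\A$-sets are {\it $\A$-groups}. The elements of $G$ having a given coefficient in an element of $\A$ form an $\A$-set. If $X$ is an $\A$-set, then $\lg X\rg$ and $\rad(X)$ are $\A$-groups. Products and intersections of $\A$-groups are $\A$-groups.

For $\A$-groups $L\le U$ there is an S-ring $\A_{U/L}$ over the section $U/L$. A nontrivial section is {\it primitive} if no $\A$-group lies strictly between $L$ and~$U$. The S-ring $\A$ satisfies the {\it $U/L$-condition} if $L\le\rad(X)$ for each basic set $X$ outside~$U$.

\begin{theorem}[Schur, see {\cite[Theorem~23.9]{W64}}]\label{schur}
\ \begin{enumerate}
\item[\rm(1)] If $m$ is coprime to $|G|$, then $X\mapsto X^{(m)}$ permutes the basic sets.
\item[\rm(2)] Let $p$ be a prime dividing $|G|$ and $E=\{g\in G:\ g^p=1\}$. For each $\A$-set $X$, the set $X^{[p]}=\{x^p:\ x\in X,\ |X\cap xE|\not\equiv0\pmod p\}$ is an $\A$-set.
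\end{enumerate}
\end{theorem}

We also need the dual S-ring over the character group of $G$ (see~\cite{EP14}). Its groups are the annihilators $H^\perp$ of the $\A$-groups~$H$, and its section $L^\perp/U^\perp$ has the same rank as $U/L$. It satisfies the $L^\perp/U^\perp$-condition if and only if $\A$ satisfies the $U/L$-condition. The dual of a tensor product is the tensor product of the duals.

\subsection{Schemes.}\label{schemes}
The coherent closure of a graph $\Gamma$ is a scheme with the same automorphism group, and the Weisfeiler--Leman algorithm finds it in polynomial time. Suppose that $\aut(\Gamma)$ has a regular abelian subgroup $G$, and identify the vertices with the elements of~$G$. Then the closure is the Cayley scheme of an S-ring $\A$ over~$G$. Basic sets correspond to basis relations, and $\A$-groups to the equivalence relations that are unions of basis relations.

Thus we can compute with $\A$-sets, $\A$-groups, their cosets and the schemes of sections without knowing~$G$. For example, $\rad(X)$ corresponds to the relation of having the same $X$-neighbors. Our algorithms are described in the language of $\A$ and analysed under the assumption that $G$ exists. If a step cannot be carried out, the computation is abandoned. Every representation found is checked at the end.

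Let $N$ be an $\A$-group. Give each coset of $N$ its own color, and let $\Y$ be the coherent closure of the result. The basis relations of $\Y$ are $N$-invariant and are permuted by~$G$. The unions of their $G$-orbits form a Cayley scheme (cf.~\cite[Section~4]{NP}), whose S-ring we denote by $\A[N]$. It contains $\A$, and every coset of $N$ is an $\A[N]$-set. The restriction of $\Y$ to a coset of $N$ is a translate of the scheme of $\A[N]_N$. So this last scheme can be computed on every coset.

\subsection{Double commutators.}
Let $H$ be an abelian group. We identify an element $A=\sum a(x)x$ of $\F_pH$ with the matrix whose $(u,v)$-entry is $a(vu^{-1})$, and a function $f:H\to\F_p$ with a diagonal matrix. For a homomorphism $\ell:H\to\F_p$ put
$$
A^\ell=\sum_x\ell(x)a(x)x.
$$

\begin{lemma}\label{comm}
For any $A,B\in\F_pH$, the solutions $f$ of \eqref{dc} form a translation-invariant space that contains the constants and all homomorphisms $H\to\F_p$. For homomorphisms $\ell$ and $\ell'$ we have
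$$
[[\ell\ell',A],B]=A^\ell B^{\ell'}+A^{\ell'}B^\ell.
$$
\end{lemma}
\proof The $(u,v)$-entry of $[[f,A],B]$ equals
$$
\sum_{xy=vu^{-1}}a(x)b(y)\bigl(f(u)-f(ux)-f(uy)+f(uxy)\bigr).
$$
The expression in parentheses vanishes for constants and homomorphisms. For $f=\ell\ell'$ it equals $\ell(x)\ell'(y)+\ell'(x)\ell(y)$.\bull

\section{Sections and cyclic Sylow subgroups}\label{sec3}

\subsection{Singular sections.}
In this section $\A$ is an S-ring over an abelian group $G$ whose Sylow $p$-subgroup $P$ is cyclic, and $S=U/L$ is a primitive section of order divisible by~$p$. Let $P_j$ be the subgroup of $P$ of order~$p^j$. Define $s\le b$ by $L\cap P=P_{s-1}$ and $U\cap P=P_b$.

Let $L_1$ be the smallest $\A$-group containing $P_s$, and $U_0$ the largest $\A$-group not containing~$P_s$. The latter exists because $P$ is cyclic. Put
$$
L_0=L_1\cap U_0,\qquad U_1=L_1U_0.
$$
By primitivity $L_1L=U$ and $U_0\cap U=L$. Hence $U_1=UU_0$, the group $U_0$ is the largest $\A$-group meeting $U$ in $L$, and
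$$
|L_1/L_0|=|S|=|U_1/U_0|.
$$
The Sylow $p$-subgroup of $L_0$ and $U_0$ is $P_{s-1}$, and that of $L_1$ and $U_1$ is~$P_b$. Every $\A$-group lies in $U_0$ or contains~$L_1$. In particular,
\begin{equation}\label{gap}
\text{no $\A$-group has Sylow $p$-subgroup $P_j$ with $s\le j<b$.}
\end{equation}

\begin{definition}
A basic set $X$ outside $U_0$ is saturated if $XL_1\subset X\cup U_0$. The section $S$ is singular if all basic sets outside $U_0$ are saturated.
\end{definition}

For cyclic $G$ and $|S|>2$ this agrees with the notion in \cite[Subsection~4.2]{EP12}. When $|S|=p$, we fix an epimorphism $\ell:U_1\to\F_p$ with kernel~$U_0$.

\begin{theorem}\label{dich}
Suppose that $p$ is odd or $8$ divides $|S|$, and that $S$ is not singular. Then $|S|=p$. Moreover, there are a basic set with radical $R\le U_0$ and an $\A[U_1]_{U_1/R}$-set $A$ such that $(A^\ell)^2\ne0$ in $\F_p[U_1/R]$.
\end{theorem}

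The following remark will be used to show that squares do not vanish. Let $y$ generate a cyclic $p$-group, and let $Q$ be an abelian $p'$-group. For a nonzero $A\in\F_p[\lg y\rg\times Q]$ denote by $\ord A$ the largest $o$ such that $(y-1)^o$ divides~$A$. The algebra $\F_pQ$ has no nonzero nilpotent elements, so
\begin{equation}\label{sq}
2\ord A<|\lg y\rg|\quad\Rightarrow\quad A^2\ne0.
\end{equation}

\subsection{Critical sets.}
Call a basic set $X$ outside $U_0$ {\it critical} if $R=\rad(X)$ does not contain~$L_1$. A set that is not saturated is critical. Fix a critical set~$X$. Then $R\le U_0$, and $R\cap P=P_i$ with $i<s$. In this subsection we work in $G/R$, and keep the same letters for the images of $\A$, $X$, $U_0$, $U_1$ and~$P_s$.

An element of $G/R$ has {\it height} $h$ if its $p$-part has order~$p^h$. Let $E$ be the subgroup of order~$p$. Since $X$ has trivial radical in $G/R$, the set
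$$
X_0=\{x\in X:\ xE\not\subset X\}
$$
is not empty. Put $X_j=(X_0)^{(p^j)}$. Then $X_1=X^{[p]}$ is an $\A$-set.

Let $\Sigma$ be the automorphism group of the Sylow $p$-subgroup of $G/R$, acting trivially on the $p'$-elements, and let $\Sigma_X$ be the stabilizer of~$X$. By Theorem~\ref{schur}, the group $\Sigma$ permutes the basic sets. Hence for $x\in X$, the elements of $X$ with the same height and $p'$-part as $x$ form one $\Sigma_X$-orbit.

\begin{lemma}\label{low}
If all elements of $X_0$ have height at most $s-i$, then $X_0\subset P_sU_0$. In particular, $X\subset U_1$.
\end{lemma}
\proof The $\A$-group $\lg X_1\rg$ does not contain $P_s$, so it lies in~$U_0$. It contains the $p'$-parts of the elements of $X_0$, while their $p$-parts lie in~$P_s$.\bull

\begin{lemma}\label{high}
Suppose that $X_0$ has an element of height $h\ge2$. Then $X_0$ consists of all elements of $X$ of height~$h$. Moreover,
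\begin{enumerate}
\item[\rm(1)] if $p$ is odd, then $X_j$ is an $\A$-set for $1\le j\le h$, and for $0\le j<h$ the elements of $X_j$ are pairwise incongruent modulo the subgroup of order $p^{h-j-1}$;
\item[\rm(2)] if $p=2$, then $X_j$ is an $\A$-set for $1\le j\le\max\{1,h-2\}$.
\end{enumerate}
\end{lemma}
\proof Let $\Sigma_h\le\Sigma$ consist of the maps raising $p$-parts to a power $t\equiv1\pmod{p^{h-1}}$. The $\Sigma_h$-orbit of an element $x$ of height $h$ is~$xE$. Therefore $\Sigma_h\not\le\Sigma_X$, and all elements of $X$ of height $h$ are in~$X_0$. The group $\Sigma_h$ fixes the elements of smaller height, so $X$ has none of them. Thus any height at least $2$ occurring in $X_0$ is the least height in~$X$. This proves the first statement.

Let $T$ be the image of $\Sigma_X$ in $\aut(C_{p^h})$. The kernel of $\Sigma\to\aut(C_{p^h})$ fixes an element of $X$, and so lies in~$\Sigma_X$. Hence $T$ does not contain $1+p^{h-1}$.

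If $p$ is odd, then $|T|$ divides $p-1$ and $T$ maps injectively to $\F_p^*$. This gives the incongruence. It also shows that $X_j$ has at most $p-1$ elements with a given $p'$-part. So $X_{j+1}=(X_j)^{[p]}$ for $j\ge1$, and (1) follows.

If $p=2$, then $T$ is trivial or is generated by an involution congruent to $-1$ modulo~$2^{h-1}$. So for $j\ge1$, two elements of $X_j$ with the same $2'$-part have mutually inverse $2$-parts. They are incongruent modulo $E$ when $h-j\ge3$. In this range $X_{j+1}=(X_j)^{[2]}$, and (2) follows.\bull

Under the hypothesis of Lemma~\ref{high}, let $N_m$ be the preimage in $G$ of the group $\lg X_{h-m}\rg$, where $0\le m<h$. Its Sylow $p$-subgroup is $P_{i+m}$, and its $p'$-part does not depend on~$m$. It is an $\A$-group if $p$ is odd, or $m\ge2$, or $m=h-1$.

\begin{lemma}\label{one}
Suppose that $X\subset U_1$ and $i=s-1$. If $X$ is not saturated, then $p$ is odd, $|S|=p$ and $(X^\ell)^2\ne0$.
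\end{lemma}
\proof The heights in $U_1$ are at most $b-s+1$. If $X_0$ had an element of height $h\ge2$, the group $N_{h-1}$ would contradict~\eqref{gap}. So by Lemma~\ref{low}, the set $X_0$ lies in $EU_0\setminus U_0$. Here $U_0$ is a $p'$-group, and all elements of $X_0$ have height~$1$.

Suppose that $\Sigma_X=\Sigma$. Let $Y\subset U_0$ be the set of $p'$-parts of the elements of~$X_0$. Then $Y^{(p)}=X_1$, so $Y$ is an $\A$-set by Theorem~\ref{schur}(1). The $\A$-set $X\cup Y$ is $E$-invariant. The radical of its preimage in $G$ thus contains $P_s$, and hence~$L_1$. So $X$ is saturated, contrary to the hypothesis.

Thus $\Sigma_X\ne\Sigma$. The kernel of $\Sigma\to\aut(E)=\F_p^*$ fixes the elements of $X_0$, so the image $T$ of $\Sigma_X$ in $\F_p^*$ is a proper subgroup. Therefore $p$ is odd and $e=|T|\le(p-1)/2$. Let $E=\lg y\rg$. Then
$$
X_0=\sum_{q\in Y}q\sum_{\tau\in T}y^{c_q\tau},\qquad c_q\in\F_p^*,
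$$
with $Y$ as above. Take $\sigma\in\Sigma$ inducing a generator $t$ of $\F_p^*$, and put $B=X-X^\sigma$ and $B_0=X_0-X_0^\sigma$, computed modulo~$p$.

The sum $\sum_{\tau\in T}\tau^m$ is $0$ for $0<m<e$ and is $e$ for $m=e$. Also $t^e\ne1$. Expanding $y^a=\sum_m\binom am(y-1)^m$, we obtain $\ord B_0=e$. So $B_0^2\ne0$ by~\eqref{sq}. Next, $B-B_0$ is a multiple of $E$, while $B_0E=E^2=0$. Hence $B^2=B_0^2$.

It follows that the support of $B_0^2$ is an $\A$-set contained in $EU_0$. It is not contained in $U_0$, because $B_0^2$ is a nonzero multiple of $y-1$. So it generates an $\A$-group containing the image of~$L_1$. Thus $U_1=EU_0$ and $|S|=p$. Now $X=X_0$, and the same expansion gives $\ord X^\ell=e-1$. The last assertion follows from~\eqref{sq}.\bull

\subsection{Proof of Theorem~\ref{dich}.}
Assume first that $|S|\ne p$. We show that $S$ is singular.

Suppose that there is a critical set $X$ outside~$U_1$. By Lemma~\ref{low}, the hypothesis of Lemma~\ref{high} holds with $h>s-i$. If $p$ is odd, then $N_{s-i}\ge L_1$ and $N_{s-i-1}\le U_0$, and the second group has index $p$ in the first. This gives $|S|=p$, a contradiction. If $p=2$, put $m=\min\{h-1,s+1-i\}$. Then $N_m$ is an $\A$-group and $s\le i+m\le s+1<b$, contrary to~\eqref{gap}. So $\A$ satisfies the $U_1/L_1$-condition.

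Apply this to the dual S-ring and its primitive section $L^\perp/U^\perp$. There the roles of $U_1$ and $L_1$ are played by $L_0^\perp$ and~$U_0^\perp$. We conclude that $\A$ satisfies the $U_0/L_0$-condition. Hence each basic set in $U_1\setminus U_0$ is critical with $i=s-1$, and it is saturated by Lemma~\ref{one}. The basic sets outside $U_1$ are saturated by the $U_1/L_1$-condition. Thus $S$ is singular.\medskip

We may now assume that $|S|=p$, so that $p$ is odd and $b=s$. Take a basic set $X$ outside $U_0$ that is not saturated, and work in $G/R$ with $R=\rad(X)$.

Let $s-i\ge2$. If $X\subset U_1$, then all its elements have height $s-i$; put $A=X$. Otherwise $h>s-i$; put $A=X_{h-s+i}$. In the second case $A$ generates the image of $N_{s-i}=P_sN_{s-i-1}\le U_1$. So in both cases $A$ is an $\A$-subset of $U_1\setminus U_0$. By Lemma~\ref{high} its elements are pairwise incongruent modulo $\lg y^p\rg$, where $y$ generates the Sylow $p$-subgroup of~$U_1/R$. Hence $A^\ell$ is not divisible by $y^p-1=(y-1)^p$. Since $|\lg y\rg|\ge p^2$, the required statement follows from~\eqref{sq}.

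Let $s-i=1$. If $X\subset U_1$, then Lemma~\ref{one} applies. Otherwise $h\ge2$. Take $x\in X_{h-2}$ and put $Z=X_{h-2}\cap xU_1$. All elements of $xU_1$ have height~$2$, so $Z=X\cap xU_1$ when $h=2$. Thus $Z$ is an $\A[U_1]$-set in any case. Its elements are incongruent modulo $E$ by Lemma~\ref{high}, so $H=\rad(Z)$ is a $p'$-subgroup of~$U_1$.

The $p$-parts of the elements of $xU_1$ have a common $p$th power $g$, which generates~$E$. Therefore raising $p$-parts to the power $1+p$ takes $Z$ to $Zg$, and $Zg$ is an $\A[U_1]$-set. So is the set $A=gH$, which consists of the elements with coefficient $|Z|$ in $Z^{(-1)}\cdot Zg$. Finally, $(A^\ell)^2=\ell(g)^2|H|\,g^2H\ne0$.\bull

\section{Resolving singularities}

\subsection{Singular and affine sections.}
We keep the notation of Section~\ref{sec3}. The permutations in the next lemma come from the generalized wreath product of \cite[Subsection~6.3]{EP12}.

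\begin{lemma}\label{gwr}
Let $S$ be singular, $F$ a coset of $U_1$, and $\pi\in\sym(F/U_0)$. Then some automorphism of $\A$ induces $\pi$ on $F/U_0$, is trivial outside $F$, and fixes every coset of~$U$.
\end{lemma}
\proof For each $\Lambda\in F/U_0$ choose $l_\Lambda\in L_1$ with $\Lambda l_\Lambda=\Lambda^\pi$. Let $\gamma$ act on $\Lambda$ as multiplication by $l_\Lambda$, and trivially outside~$F$. It fixes the cosets of $U$ because $L_1\le U$. If $x$ and $y$ lie in one coset of $U_0$, then $\gamma$ preserves $yx^{-1}$. Otherwise $yx^{-1}$ is multiplied by an element of $L_1$ and stays outside~$U_0$. Its basic set is then unchanged, by saturation.\bull

Now let $|S|=p$ be odd. Take a coset $F$ of $U_1$ and the radical $R\le U_0$ of a basic set. Denote by $\LL(F,R)$ the space of functions $f:F/R\to\F_p$ that are constant on the cosets of $U_0$ and satisfy \eqref{dc} for all adjacency matrices $A,B$ of the scheme of $\A[U_1]_{U_1/R}$ on~$F/R$. By Subsection~\ref{schemes}, this space is computable in polynomial time. We call $S$ {\it affine} if $\dim\LL(F,R)=2$ for some $R$ and all~$F$.

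\begin{lemma}\label{affine}
If $S$ is affine, then the cyclic group induced by $U_1$ on each set $F/U_0$ can be computed in polynomial time, and it does not depend on the choice of the regular group~$G$. If $S$ is not singular, then it is affine.
\end{lemma}
\proof Identify $F/U_0$ with $\F_p$ by means of~$\ell$. By Lemma~\ref{comm}, the space $\LL(F,R)$ is translation-invariant and contains the affine functions. So it consists of all polynomials of degree at most $d$, for some $d\ge1$. If $d=1$, then any nonconstant $f\in\LL(F,R)$ is a bijection onto $\F_p$ that turns the required group into the group of translations. If $S$ is not singular, take $R$ and $A$ from Theorem~\ref{dich}. Then $[[\ell^2,A],A]=2(A^\ell)^2\ne0$, and so $d=1$.\bull

\subsection{A controlling group.}
Let $m=p_1\cdots p_r$ with primes $p_1\le\dots\le p_r$. A {\it frame} on a set of size $m$ consists of a chain of partitions, in which each class at step $j-1$ is split into $p_j$ equal classes at step $j$, together with a regular cyclic group on each such set of $p_j$ classes. The symmetric group is transitive on frames. The stabilizer of a frame is an iterated wreath product of the groups $\AGL(1,p_j)$. Every regular abelian group preserves a frame: take the cosets of a composition series and the translations of its factors.

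\begin{theorem}\label{control}
Given a graph $\Gamma$ on $n$ vertices and an integer $c$, one can construct in polynomial time a permutation group $W$ on the vertices with the following properties:
\begin{enumerate}
\item[\rm(1)] $W$ is an iterated wreath product of groups $\sym(m)$ with $m\le4c$ and groups $\AGL(1,p)$;
\item[\rm(2)] every regular abelian group $G\le\aut(\Gamma)$ with a cyclic Hall subgroup of index $c$ is conjugate in $\aut(\Gamma)$ to a subgroup of~$W$.
\end{enumerate}
\end{theorem}
\proof Find a maximal chain of $\A$-groups. As a chain of partitions of the vertex set, it does not depend on~$G$. Let $S=U/L$ be a section of this chain with $|S|>4c$. Then either an odd prime $p\nmid c$ divides $|S|$, or $c$ is odd and $8$ divides~$|S|$; in the second case put $p=2$. So Theorem~\ref{dich} applies. The groups $U_0$ and $U_1$ can be found from $U$ and $L$ alone.

If $S$ is affine, put on each set $F/U_0$ the frame given by Lemma~\ref{affine}. Otherwise $S$ is singular, and we put an arbitrary frame on each set $F/U_0$. For a coset $\Theta\subset F$ of $U$, inclusion gives a bijection $\Theta/L\to F/U_0$. Transfer the frame to $\Theta/L$ by this bijection. Let $W$ be the group of all permutations preserving the chain and the transferred frames. Then (1) holds.

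Let $G$ be as in (2). For each non-affine section with $|S|>4c$, choose a $G$-invariant family of frames on the sets $F/U_0$. Process these sections from the top of the chain downwards. By Lemma~\ref{gwr}, the current frames of a section can be moved to ours by a product of automorphisms that fix every coset of~$U$. Such automorphisms do not disturb the frames of higher sections. In the end we obtain $k\in\aut(\Gamma)$ such that $G^k$ preserves our frames on all these sections. It preserves the frames on the affine sections by Lemma~\ref{affine}. Thus $G^k\le W$.\bull

The spaces $\LL(F,R)$ are permuted by all automorphisms of~$\Gamma$. So the same argument shows that $\aut(\Gamma)$ is generated by
$$
K=\aut(\Gamma)\cap W
$$
and the permutations of Lemma~\ref{gwr}, in which it suffices to take transpositions~$\pi$. These permutations can be written down as soon as one regular group $G$ is known.

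\section{Proof of Theorem~\ref{main}}

Let $W_1,\dots,W_r$ be the factors of the wreath product $W$, from the top down, and let $m_j$ be the degree of~$W_j$. The corresponding blocks form a tree with levels $0,\dots,r$, and $r\le\Omega(n)$.

\subsection{Finding $K$.}
We use the recursion of Luks~\cite{Lu}. Let $u,v$ be blocks of level $j-1$, and let $H\le W$ fix both of them. We want the elements of a coset $Hw$ that preserve the colors of all pairs in $u\times v$. They form a coset or the empty set. Split $Hw$ into at most $|W_j|^2$ cosets of the subgroup fixing all children of $u$ and~$v$. For each of these, treat the $m_j^2$ pairs of children one after another, and then combine the results. This finds $K$ in time
$$
n^{O(1)}\prod_j(m_j|W_j|)^2\le n^{O(1)}\,2^{O(c^2\Omega(n))}.
$$

\subsection{Finding regular subgroups.}
Let $K_j$ be the group induced by $K$ on level~$j$. We construct a list of homomorphisms $G\to K_j$ with transitive image that meets every $K_j$-conjugacy class of such homomorphisms. For $j=0$ there is nothing to do. Let $\varphi$ be on the list for $j-1$, and let $N$ be the kernel of $K_j\to K_{j-1}$. It suffices to list the lifts of $\varphi$ up to conjugacy under $N$, and to keep the transitive ones.\medskip

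Suppose that $W_j=\AGL(1,p)$. Let $T\le N$ consist of the elements acting by translations on the children of each block of level $j-1$. We lift first through $N/T$ and then through~$T$. In each case the kernel $M$ is abelian. It embeds in a product of cyclic groups of order $d\in\{p-1,p\}$, whose factors are permuted transitively by~$G$. If lifts exist, their $M$-classes correspond to the elements of $H^1(G,M)$, and they are found by solving linear equations (see~\cite{HEO}).

For a prime $q$, the $q$-part of $H^1(G,M)$ is $H^1(G_q,M^*)$. Here $G_q$ is the Sylow $q$-subgroup of $G$, and $M^*$ is the group of $q$-elements of $M$ fixed by the complement of~$G_q$. If $q\nmid c$, then $G_q$ is cyclic. The Herbrand quotient of a finite module is $1$, so the order of this group is at most the number of $G$-fixed elements of~$M^*$. Such an element is determined by one coordinate, and this number is at most the $q$-part of~$d$.

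If $q\mid c$, then an element of $M^*$ is determined by at most $c$ coordinates. Hence $H^1(G_q,M^*)$ has at most $c^2$ generators, and it is killed by~$|G_q|$. Altogether $|H^1(G,M)|\le d\,c^{c^2}$. So we obtain at most $p^2c^{2c^2}$ lifts.\medskip

Suppose that $W_j=\sym(m)$ with $m\le4c$. Write $G=\lg g\rg\times D$ with $|D|=c$. The element $\varphi(g)$ has at most $c$ cycles on level $j-1$, all of the same length~$\lambda$. Let $\Lambda_0$ contain one block from each cycle, and let $\Lambda_a$ be its image under $\varphi(g)^a$. Denote by $N_a$ the subgroup of $N$ fixing all children of the blocks in $\Lambda_0\cup\dots\cup\Lambda_{a-1}$. Then $N_a$ is normal in $N$, with $N_0=N$ and $N_\lambda=1$.

Fix a preimage $x\in K_j$ of $\varphi(g)$. Put $M_a=N_{a+1}\cdot xN_{a+1}x^{-1}$ for $0\le a<\lambda$. This is a subgroup of $N_a$, and it does not change when $x$ is replaced by another preimage. Let $\nu_a=|N_a:N_{a+1}|$ for $a<\lambda$, and $\nu_\lambda=1$. On the children of the blocks in $\Lambda_a$, the group $xN_{a+1}x^{-1}$ induces a group of order~$\nu_{a+1}$. Therefore
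$$
\prod_a|N_a:M_a|=\prod_a\frac{\nu_a}{\nu_{a+1}}=\nu_0\le(m!)^c.
$$

Choose a left transversal $T_a$ of $M_a$ in~$N_a$. We claim that each element of $Nx$ is $N$-conjugate to an element $t_{\lambda-1}\cdots t_0x$ with $t_a\in T_a$. Suppose that it has been brought to the form $ux'$, where $u\in N_a$ and $x'=t_{a-1}\cdots t_0x$. Conjugation by $w\in N_{a+1}$ replaces $u$ by $w^{-1}u\,(x'wx'^{-1})$. Modulo $N_{a+1}$, these elements fill the coset~$uM_a$. So $u$ can be moved into $N_{a+1}t_a$ for some $t_a\in T_a$, and the claim follows by induction.

Thus there are at most $(m!)^c$ candidates for the image of~$g$. The image of an element of $D$ commutes with it, and so is determined by its action on the children of the blocks in~$\Lambda_0$. This leaves at most $(m!)^c$ candidates for each element of~$D$. We test all combinations and obtain at most $(m!)^{c+c^2}$ lifts.\medskip

Multiplying these bounds over the levels, we see that the final list has size at most $n^2\,2^{O(c^4\Omega(n))}$ and is found within the stated time. By Theorem~\ref{control}, it meets every $\aut(\Gamma)$-class of regular embeddings $G\to\aut(\Gamma)$. Each embedding identifies $\Gamma$ with a Cayley graph over~$G$. Conjugate embeddings give the same graph, and every Cayley graph over $G$ isomorphic to $\Gamma$ arises in this way. The statement on $\aut(\Gamma)$ follows from the remark after Theorem~\ref{control}.\bull

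\subsection{Proof of Corollary~\ref{almost}.}
Let $c(n)$ be the product of the prime powers $p^a$ exactly dividing $n$ with $a\ge2$. Every abelian group of order $n$ has a cyclic Hall subgroup of index $c(n)$, and there are at most $c(n)$ such groups. Put
$$
{\cal N}=\{n\ge3:\ c(n)\le(\log n)^{1/5},\ \ \Omega(n)\le2\log\log n\}.
$$
There are $O(\sqrt y)$ squarefull numbers up to $y$, so the proportion of $n\le x$ with $c(n)>y$ is $O(y^{-1/2})$. Together with the Hardy--Ramanujan theorem, this shows that $\cal N$ has density~$1$. For $n\in\cal N$ we have $c(n)^4\Omega(n)=o(\log n)$. Apply Theorem~\ref{main} to all abelian groups of order $n$, taken in a fixed order. As a canonical form take the lexicographically least graph in the first nonempty list.\bull

\section{Proof of Theorem~\ref{square}}

Let $G=C_p\times C_p$. Any two isomorphic Cayley graphs over $G$ are related by an automorphism of $G$ (see~\cite{HM}, where colored graphs and all ranks up to $4$ are treated). So it suffices to find one regular subgroup of $\aut(\Gamma)$ isomorphic to~$G$. By Theorem~\ref{main} we may assume that $p\ge7$. We write $G$ additively and regard it as an affine plane over~$\F_p$.

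\subsection{A parallel class is enough.}

\begin{lemma}\label{two}
Let $\A$ be an S-ring over $G$ and $L$ an $\A$-group of order~$p$. Suppose that $\A_L$ has rank $2$ and all cosets of $L$ are $\A$-sets. Then either $\A$ satisfies the $L/L$-condition, or $\A=\A_L\otimes{\mathbb Z}L'$ for a complement $L'$ of~$L$.
\end{lemma}
\proof Let a basic set $X$ be a proper subset of a coset $F\ne L$, and let $\chi$ be a character that is nontrivial on~$L$. Then $\chi(X)\ne0$. The group ring elements $X\cdot X^{(-1)}$ and $X^p$ lie in $\A_L$, so $|\chi(X)|^2$ and $\chi(X)^p$ are integers. As $p$ is odd, $u=|\chi(X)|$ is an integer, and $\chi(X)/u$ is a root of unity. Hence $\chi(X)=\pm u\chi(h)$ for some $h\in F$, and $X\mp uh$ is a multiple of~$F$. So $X=\{h\}$ or $X=F\setminus\{h\}$. Thus $\{h\}$ is a basic set, and we take $L'=\lg h\rg$.\bull

\begin{lemma}\label{par}
Given $\Gamma$ and the partition of its vertices into the cosets of a subgroup $L<G$ of order $p$, one can find in polynomial time a regular subgroup of $\aut(\Gamma)$ isomorphic to~$G$.
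\end{lemma}
\proof Add the partition to $\Gamma$, so that $L$ is an $\A$-group, and call its cosets blocks. Suppose that $\A$ satisfies the $L/L$-condition. Using Theorem~\ref{main}, represent the quotient scheme as a Cayley graph over $C_p$, and map all blocks isomorphically onto one Cayley graph over~$C_p$. This gives a Cayley representation over~$G$.

Otherwise some basic set $X$ meets a coset $g+L\ne L$ in a nonempty proper subset. The submatrix of $X$ between the blocks $x+L$ and $x+g+L$ is then invertible modulo $p$, for every~$x$. An automorphism intertwines these submatrices. So it can be computed from its action on the set of blocks and its restriction to one block.

We first find a generator $\tau$ of~$L$. If $\A[L]_L$ has rank more than $2$, then it is not singular, and Lemma~\ref{affine} gives the restriction of $L$ to a block. If it has rank $2$, then by Lemma~\ref{two} the group $\aut(\Gamma)$ contains $\sym(L)\times L'$. After replacing $G$ by a conjugate, we may then take any $p$-cycle on a block as the restriction of~$\tau$. In both cases we can compute~$\tau$.

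Add the graph of $\tau$ to $\Gamma$, and let $\A'$ be the new S-ring. If $\A'_{G/L}$ has rank more than $2$, then Lemma~\ref{affine} gives the action of $G$ on the set of blocks. Otherwise apply Lemma~\ref{two} to the dual of~$\A'$. The $L/L$-condition fails, so $\aut(\A')$ contains $L\times\sym(L')$ for a complement~$L'$. After another conjugation we may assume that $G$ induces any prescribed $p$-cycle on the set of blocks.

In both cases we know the action on blocks of some $\sigma\in G\setminus L$. It commutes with $\tau$, so there are $p$ candidates for its restriction to one block. One of them gives the regular group $\lg\sigma,\tau\rg$.\bull

\subsection{A space of polynomials.}
Let $\PP_j$ be the space of functions $G\to\F_p$ of degree at most~$j$. On $\PP_{p-1}$ we have the directional derivatives $\partial_v$ and Taylor's formula. So a subspace of $\PP_{p-1}$ is translation-invariant if and only if it is closed under derivatives.

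We regard elements of $\F_pG$ also as functions on~$G$. If $g_1,g_2$ is a basis of $G$ and $\xi_i=g_i-1$, then $\F_pG=\F_p[\xi_1,\xi_2]/(\xi_1^p,\xi_2^p)$. In this subsection $\ord A$ is the least degree of a monomial of $A$ in $\xi_1,\xi_2$. The function $A$ has degree $2(p-1)-\ord A$.

For a prime $r\ne p$ we have $X^r\equiv X^{(r)}\pmod r$. Hence the action of $\F_p^*$ on the basic sets can be computed from the scheme.

\begin{lemma}\label{space}
Suppose that $\A$ has rank more than $2$ and no $\A$-group has order~$p$. Then one can compute in polynomial time at most two spaces of functions, one of which, $\LL$, has the following properties:
\begin{enumerate}
\item[\rm(1)] $\PP_1\subset\LL\subset\PP_{p-1}$, and $\LL$ is translation-invariant and is spanned by forms;
\item[\rm(2)] $q(\partial)\LL=0$ for a nonzero binary quadratic form $q$;
\item[\rm(3)] if $q$ is irreducible over $\F_p$, then $\LL\subset\PP_{p-3}$.
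\end{enumerate}
\end{lemma}
\proof We first find $A,B$ in the reduction of $\A$ modulo $p$ and an integer $o$ such that
\begin{itemize}
\item $2\le o\le p-1$ and $o\ne p-2$,
\item the function $A$ is a constant plus a form of degree $o$ with no zeros on $G\setminus\{0\}$,
\item $\ord B=o$ and $AB\ne0$.
\end{itemize}
Take a basic set $X\ne\{0\}$, and let $Y$ be the union of its images under~$\F_p^*$.

{\it Case 1: $Y\ne G\setminus\{0\}$.} Then $Y\cup\{0\}$ or $G\setminus Y$ is a union of $k$ subgroups of order $p$, where $2\le k\le(p+1)/2$. Let $A=B$ be the sum of these subgroups. As a function, $A=k-\sum\ell_a^{p-1}$, where the linear forms $\ell_a$ define the subgroups. The form $\sum\ell_a^{p-1}$ takes only the values $k-1$ and $k$ on $G\setminus\{0\}$. Moreover, $A^2=k(k-1)G\ne0$. So the conditions hold with $o=p-1$.

{\it Case 2: $Y=G\setminus\{0\}$.} The stabilizer of $X$ in $\F_p^*$ has order $e\le(p-1)/2$. Put $j=\max\{e,2\}$. For $a\in\{j,p-1-j\}$ define $A_a(0)=0$ and $A_a(tx)=t^a$, where $x\in X$ and $t\in\F_p^*$. This is well defined and lies in the reduction of~$\A$. Its degree is $a$ or $a+p-1$.

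The product $A_jA_{p-1-j}$ in $\F_pG$ is $\F_p^*$-invariant, so it is a combination of the identity element and~$G$. It is nilpotent, and its value at $0$ is $\pm(p^2-1)$. Hence it is a nonzero multiple of $G$, and so has order $2(p-1)$. The sum of the orders of the factors is thus $p-1$ or $2(p-1)$. The first value is impossible, because nonzero forms of total degree $p-1$ have nonzero product in~$\F_pG$. So one factor $A$ is a form of degree $o\in\{j,p-1-j\}$, and the other factor $B$ has order~$o$. Here $2\le o\le p-3$. The algorithm tries both factors as~$A$.\medskip

Let $M\subset\PP_o$ be the span of the translates of $A$, that is, the row space of its matrix. The form in $A$ is not a multiple of a power of a linear form, so its derivatives of order $o-1$ span all linear forms. Thus $\PP_1\subset M$. Let $\LL$ consist of the functions in $M$ that satisfy \eqref{dc} for all pairs of adjacency matrices of the scheme. By Lemma~\ref{comm} and Theorem~\ref{schur}, this space contains $\PP_1$ and is invariant under translations and scalar multiplications of~$G$. This gives~(1).

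Suppose that $\PP_2\subset\LL$. Let $\Phi$ and $\Psi$ be the lowest forms of $A$ and $B$ in $\xi_1,\xi_2$, and denote their partial derivatives by subscripts. If $\ell_1,\ell_2$ are the coordinates on $G$, then $A^{\ell_a}=g_a\,\partial A/\partial\xi_a$. So Lemma~\ref{comm} gives $\Phi_a\Psi_b+\Phi_b\Psi_a=0$ for all $a,b\in\{1,2\}$. Multiply by $\xi_a\xi_b$ and sum. By Euler's identity,
$$
2\,\ord A\cdot\ord B\cdot\Phi\Psi=0.
$$
But $\Phi\Psi=AB\ne0$, and neither $\ord B=o$ nor $\ord A=2(p-1)-o$ is divisible by~$p$. This is a contradiction.

So some $q(\partial)\ne0$ kills the quadratic forms in~$\LL$. If $f\in\LL$ is a form of degree $d\ge2$, then all derivatives of order $d-2$ of $q(\partial)f$ vanish. Hence $q(\partial)f=0$, which proves~(2).

Let $q$ be irreducible. There is a linear bijection $z:G\to\F_{p^2}$ such that $q(\partial)$ is proportional to $\partial_z\partial_{\bar z}$, where $\bar z=z^p$. Then each form of degree $d\geq1$ in $\LL$ equals $\alpha z^d+\bar\alpha\bar z^d$. If $J$ is the largest degree in $\LL$, differentiation shows that
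\begin{equation}\label{pow}
z^d,\ \bar z^d\in\LL\otimes\F_{p^2}\qquad\text{for all }d<J.
\end{equation}
In Case~2 statement (3) is clear. In Case~1 the product of the derivatives along the $k$ subgroups kills $M$ but not~$z^k$. So $J\le k\le p-3$.\bull

\subsection{Recovering the plane.}
If $\A$ has rank $2$, then any regular group will do. If some $\A$-group has order $p$, then we apply Lemma~\ref{par}. So let $\LL$ be as in Lemma~\ref{space}. The algorithm does not know $q$, and therefore carries out all constructions below and checks their results.\medskip

Suppose that $q(\partial)=\partial_u\partial_v$ with nonzero $u,v\in G$. Let $\Delta_wf(x)=f(x+w)-f(x)$. Then $\Delta_u\Delta_v\LL=0$. For vertices $x\ne y$ compute the set of all $x'$ for which there is a vertex $y'$ with
$$
f(y')-f(x')=f(y)-f(x)\qquad\text{for all }f\in\LL.
$$
Since $\PP_1\subset\LL$, necessarily $y'-x'=y-x$. By translation invariance, the computed set is $x+H_{y-x}$, where
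$$
H_d=\{w\in G:\ \Delta_w\Delta_d\LL=0\}
$$
is a subgroup. Thus the computed sets of size $p$ form a translation-invariant family of lines. If this family is not empty, then any member, together with the members disjoint from it, is a parallel class.

Suppose that the family is empty. Since $v\in H_u$, we have $H_u=G$. Then $u\in H_d$, and so $H_d=G$, for every $d\ne0$. This means that $\LL=\PP_1$, and the level sets of a nonconstant $f\in\LL$ form a parallel class. In both cases Lemma~\ref{par} completes the proof.\medskip

Suppose that $q$ is irreducible, and let $z$ and $J\le p-3$ be as in~\eqref{pow}. Products of functions are now pointwise, and a product of spaces is the span of the products. Orthogonality refers to the form $\sum_xf(x)g(x)$. Recall that $\sum_xz(x)^a\ne0$ if and only if $a$ is a positive multiple of $p^2-1$.

First we reduce to the case $2J<p$. If $J\ge(p+1)/2$, put $\LL'=\LL\cap(\LL^3)^\perp$. Consider a product of four powers of $z$ or $\bar z$, three of degree at most $p-3$ and one of degree at most~$1$. Up to conjugation, at most one of the first three is a power of~$\bar z$. The product is then $z^a$ with
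$$
a\le2(p-3)+p(p-2)<p^2-1.
$$
Hence $\PP_1\subset\LL'$. On the other hand, let $p-J\le d\le J$. By \eqref{pow}, the function $z^{p-1-d}\bar z^{p-1}$ lies in $\LL^3\otimes\F_{p^2}$. It is orthogonal to $\bar z^d$ but not to~$z^d$. So $\LL'$ has no nonzero forms of degree~$d$. Thus $\LL'$ has properties (1) and (2) of Lemma~\ref{space}, and its largest degree is less than $p-J<p/2$. We replace $\LL$ by~$\LL'$.

Now $2J<p$. Take any vertex as the origin, and define
$$
\CC_0=\LL,\qquad \CC_1=\{f\in\LL:\ f(0)=0\},\qquad \CC_{a+1}=\LL\cap\CC_1\CC_a\quad(a\ge1).
$$
All products here have degree less than $p$, so equal functions are equal polynomials. By induction, the elements of $\CC_a$ have no terms of degree less than~$a$. Also by induction and \eqref{pow}, the space $\CC_a\otimes\F_{p^2}$ contains $z^d$ for $a\le d<J$.

Put $a=\max\{J-2,0\}$. The forms of any one degree in $\LL$ span a space of dimension at most $2$, so $\dim\CC_a\le6$. The space $\CC_a\otimes\F_{p^2}$ contains $z^a$ and $z^{a+1}$, and their quotient equals $z$ on $G\setminus\{0\}$. So we run over all $a<p$ with $\dim\CC_a\le6$, and over the at most $p^{24}$ pairs $f,g\in\CC_a\otimes\F_{p^2}$. For each pair we check whether $f/g$, extended by $0$ at the origin, is a Cayley representation of $\Gamma$ over the additive group of~$\F_{p^2}$. One of these checks succeeds.\bull

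\end{document}
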